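\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\link}{\operatorname{link}}

\begin{document}

\title{Random LC and 2-LC spheres undergo a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dynamical triangulations model of quantum gravity, a triangulated $d$-sphere with $N$ facets and $n$ vertices has weight $z^Ne^{\kappa n}$. Simulations going back to 1992 show two phases: a crumpled one for small $\kappa$, and a branched one for large $\kappa$. We prove that both phases exist, in every dimension $d\ge4$. The result is unconditional for LC spheres and for $2$-LC spheres. For the class of all spheres, it needs only the exponential bound without which the model is not defined.

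For very negative $\kappa$, the susceptibility exponent is $-\infty$ and the vertex degrees have a heavy tail. For large $\kappa$, the exponent is at least $\frac12$. The main tool is a surgery that makes many spheres share their vertices, at a cost of boundedly many facets per shared vertex.
\end{abstract}

\section{Introduction}

Dynamical triangulations replace the gravitational path integral by a sum over triangulated spheres \cite{ADJ}. The sum can converge only if the spheres with $N$ facets are exponentially many. Whether they are is a question of Gromov \cite{Gromov}; see \cite{DP} for recent work. Durhuus and Jonsson \cite{DJ} proposed to sum over \emph{locally constructible} (LC) spheres, and proved the exponential bound for them in dimension three. Benedetti and Ziegler \cite{BZ} extended it to all dimensions. Benedetti and Pavelka \cite{BP} then introduced the $t$-LC spheres, which range from the LC ones ($t=1$) to all $d$-spheres ($t=d$), and proved the bound for $t=2$.

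These results say that certain models of random geometry exist. Here we ask how the models behave. Fix $d\ge4$ and $1\le t\le d$, and let $\cC$ be the class of $t$-LC simplicial $d$-spheres. Throughout, we assume
\begin{equation}\tag{EB}\label{EB}
\text{the members of $\cC$ with $N$ facets are at most exponentially many in $N$.}
\end{equation}
This is a theorem for $t=1$ and $t=2$, with the bounds $2^{d^2N}$ \cite{BZ} and $2^{d^3N/2}$ \cite{BP} for large $N$. For $t=d$ it is a positive answer to Gromov's question for $S^d$.

A \emph{root} of a sphere is a facet with ordered vertices. Writing $n(X)$ for the number of vertices, set
\[
Z_N=\sum_X e^{\kappa\, n(X)},\qquad Z(z)=\sum_N Z_Nz^N ,
\]
where $X$ ranges over the rooted members of $\cC$ with $N$ facets, up to isomorphism. For $d=4$ these are the weights of the Regge action, because $X$ has $2n+2N-4$ triangles. By \eqref{EB}, the series $Z$ has a positive radius of convergence $z_c=z_c(\kappa)$. The behavior of $Z$ at $z_c$ is described by the \emph{susceptibility exponent} $\gamma$. Informally, $Z_N\approx N^{\gamma-2}z_c^{-N}$, so that the singular part of $Z$ is of order $(z_c-z)^{1-\gamma}$.

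The first four-dimensional simulations \cite{AM,AJ92} found two phases. For large $\kappa$ the spheres resemble branched polymers, and $\gamma=\frac12$. For small $\kappa$ they are \emph{crumpled}: the exponent appears to be $-\infty$, and some vertices have enormous degree \cite{AJ95,CTKR}. This picture has been supported by mean-field models \cite{BBPT} and by asymptotic estimates \cite{ACGM}. There are also rigorous results for special families encoded by trees \cite{GR,BL}. To our knowledge, the existence of the crumpled phase has not been proved in any dimension $d\ge3$, for LC spheres or for all spheres, even assuming \eqref{EB}. It is our main result.

\begin{maintheorem}[Theorem \ref{thm:crumpled}]\label{thm:I}
There are $\kappa_0,c>0$ such that, for $\kappa\le-\kappa_0$ and $N$ large,
\[
Z_N\,z_c^N\ \le\ \exp\big(-\exp(c\,(\log N)^{\alpha})\big),\qquad\alpha=2^{2-d}.
\]
Thus $\gamma=-\infty$, and all derivatives of $Z$ are finite at $z_c$. Moreover, for every fixed $D$, in a large random sphere a fraction at least $e^{-O(\log^2D)}$ of the facets has a vertex of degree above~$D$.
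\end{maintheorem}

The opposite regime is different, so a transition occurs at a finite value of the coupling.

\begin{maintheorem}[Theorem \ref{thm:branched}]\label{thm:II}
For every sufficiently large $\kappa$, the value $Z(z_c)$ is finite, and there is $c>0$ with $Z(z_c)-Z(z)\ge c\sqrt{z_c-z}$ as $z\uparrow z_c$. Thus $\gamma\ge\frac12$, and $Z'(z_c)=\infty$.
\end{maintheorem}

The idea behind Theorem \ref{thm:I} is that for negative $\kappa$ vertices are expensive, so it pays to share them. A connected sum shares only $d+1$ vertices. Gluing two spheres along a large region shares more, but it may create double edges. We avoid this by attaching many spheres along the lines of a lattice, so that any two of them have at most one lattice point in common, while each lattice point serves many spheres. The resulting spheres would make $Z$ diverge below $z_c$, unless $Z_Nz_c^N$ is very small.

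Theorem \ref{thm:II} follows the classical decomposition into baby universes, due for surfaces to Durhuus, Fr\"ohlich and Jonsson \cite{DFJ}. The work lies in bounding the prime summands, and in dealing with a class that is not known to be closed under connected sums.

We do not settle Gromov's question: for $t\ge3$, both theorems are conditional on \eqref{EB}.

\section{Operations that preserve local constructibility}\label{sec:ops}

All complexes are finite and simplicial. A \emph{ridge} is a face of codimension one, and $N(K)$ is the number of facets of $K$. The \emph{degree} $\deg v$ of a vertex is the number of facets containing it. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and $t$; they may change from line to line.

A \emph{$d$-sphere} is a complex homeomorphic to $S^d$. By the theorem of Cannon and Edwards \cite{Edwards} and the topological Poincar\'e conjecture, a complex is a $d$-sphere exactly when it is a simply connected homology manifold, with the homology of $S^d$ and with simply connected vertex links. Hence, by van Kampen and Mayer--Vietoris, a connected sum along a PL $d$-ball is a sphere if and only if both summands are. By a \emph{$d$-ball} we mean a complex $B$ whose boundary is a PL $(d-1)$-sphere, and which becomes a $d$-sphere $\widehat B$ when the boundary is coned off. For PL topology we refer to \cite{RS}.

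Let $K$ be a pure $k$-complex in which every ridge lies in at most two facets. Its \emph{dual graph} has the facets as nodes and the interior ridges as edges. In \cite{BP}, $K$ is called $t$-LC if it arises from a tree of simplices by successive gluings of two boundary ridges that already share a face of dimension at least $k-t-1$. We restate this in terms of the dual graph.

\begin{definition}
Suppose that some interior ridges of $K$ have been declared \emph{glued}. An interior ridge $\rho$ is \emph{implied} via a face $\varphi\subset\rho$, with $\dim\varphi\ge k-t-1$, if the two facets containing $\rho$ are joined by a path of glued ridges that all contain $\varphi$. The complex $K$ is \emph{$t$-LC} if, starting from some spanning tree of the dual graph, one can glue all interior ridges by gluing implied ridges one at a time. \emph{LC} means $1$-LC.
\end{definition}

LC complexes are $t$-LC, cones over LC complexes are LC, and shellable balls and spheres are LC \cite{BZ}. Part (i) of the next lemma is a case of the gluing lemmas of \cite{BZ,BP}.

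\begin{lemma}\label{lem:glue}
Let $B$ be a $t$-LC $d$-ball, and let $D$ be a PL $(d-1)$-ball in $\partial B$, or all of $\partial B$. The following complexes are $t$-LC balls in the first case, and $t$-LC spheres in the second:
\begin{compactenum}[\rm (i)]
\item $B\cup B'$, where $B'$ is a $t$-LC $d$-ball with $B\cap B'=D\subseteq\partial B'$;
\item $B\cup(y*D)$, where $y$ is a new vertex.
\end{compactenum}
\end{lemma}

\begin{proof}
The topological claims follow from the fact on connected sums above.

(i) Join the two spanning trees by one facet of $D$, and complete both constructions. If two facets of $D$ share a $(d-2)$-face $\sigma$ and one of them is glued, then the other is implied via $\sigma$.

(ii) Add all facets of $D$ to the spanning tree, and complete the construction of $B$. Each interior ridge $y*\sigma$ is then implied via $\sigma$.
\end{proof}

\begin{lemma}\label{lem:blocks}
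Let $K$ be a $t$-LC $k$-complex. Let $K'$ be a pure $k$-complex, with every ridge in at most two facets, whose facets are partitioned into blocks $K'_F$ indexed by the facets $F$ of $K$. Assume that:
\begin{compactenum}[\rm (a)]
\item each block is LC, and the star of each face in it is strongly connected;
\item two blocks share ridges exactly when their indices are adjacent, and the shared ridges form a strongly connected complex;
\item for each $(k-t-1)$-face $\varphi$ of $K$ there is a face $\varphi'$ of the same dimension, which lies in a common ridge of $K'_F$ and $K'_G$ whenever $F,G$ are adjacent and contain $\varphi$.
\end{compactenum}
Then $K'$ is $t$-LC.
\end{lemma}

\begin{proof}
Start from the spanning trees of the blocks, together with one shared ridge for each edge of the spanning tree of $K$. Complete the constructions of the blocks. As in Lemma \ref{lem:glue}, once one ridge between two blocks is glued, all the others can be glued. Now follow the construction of $K$. By (a) and (c), a path that implies $F\cap G$ via $\varphi$ lifts to a path that implies a ridge between $K'_F$ and $K'_G$ via $\varphi'$.
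\end{proof}

\subsection*{Connected sums}

A \emph{branch} is a $d$-ball whose boundary is that of a $d$-simplex, with ordered vertices. The simplex itself is the \emph{trivial} branch. Two branches can be glued along their boundaries. A branch $B$ is \emph{live} if $\widehat B\in\cC$.

\begin{lemma}\label{lem:cap}
If $A$ and $B$ are branches with $A\cup B\in\cC$, then $B$ is live.
\end{lemma}

\begin{proof}
Let $\rho_0,\dots,\rho_d$ be the facets of $\partial B$, and let $p_i$ be the cone over $\rho_i$ in $\widehat B$. At each stage of a construction of $A\cup B$, call $i$ and $j$ equivalent if the facets of $A$ at $\rho_i$ and $\rho_j$ are joined by glued interior ridges of $A$. We construct $\widehat B$ in parallel. We glue the same ridges of $B$, including the $\rho_i$, and we keep $p_i\cap p_j$ glued whenever $i$ and $j$ are equivalent. Paths of glued ridges containing a face $\varphi$ then carry over to $\widehat B$, with each excursion into $A$ replaced by at most one ridge $p_i\cap p_j$.

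Initially, choose a tree on the $p_i$ of each class. This gives a spanning tree for $\widehat B$. Any three of the $p_i$ share a $(d-2)$-face, so the other ridges within a class can be glued. Later, a ridge of $B$ implied in $A\cup B$ is implied in $\widehat B$ too. Suppose that a ridge of $A$, implied via $\varphi$, merges two classes. Its path first leaves $A$ through some $\rho_i$ of one class, and last enters through some $\rho_j$ of the other. So $p_i\cap p_j$ is implied via $\varphi$, and the rest of the merged class follows as before.
\end{proof}

Let $H_i=\{i,i+1,\dots,i+d+1\}$, viewed as a $(d+1)$-simplex. Let $\Pi_j$ be the boundary of $H_1\cup\dots\cup H_j$, minus the facets $\{1,\dots,d+1\}$ and $\{j+1,\dots,j+d+1\}$. Its facets are the sets $(i,m)=H_i\setminus\{m\}$ with $i<m\le i+d$; we call $i$ the \emph{level}. For $j\ge d+1$ the two ends are disjoint, so $\Pi_j$ is a manifold. Set $\Pi=\Pi_{2d+4}$.

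\begin{lemma}\label{lem:pad}
\emph{(i)} Replacing a facet of $X\in\cC$ by $\Pi_{d+1}$ gives a $t$-LC ball.\\
\emph{(ii)} If branches $A$ and $B$ are glued to the two ends of $\Pi$, the result is in $\cC$ if and only if $A$ and $B$ are live.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:blocks}, it suffices to show that $\Pi_j$ is LC. There are three kinds of dual edges:
\[
(i,m)\sim(i,m'),\qquad (i,m)\sim(i+1,m),\qquad (i,i+1)\sim(i+2,i+d+2).
\]
Start with a tree in each level and one edge between consecutive levels. Edges of the first kind are implied by triangles. Those of the second kind are then implied via the faces $H_i\setminus\{i,m,m'\}$. An edge of the third kind is implied via $H_i\setminus\{i,i+1,i+3\}$, by the path through $(i,i+3)$, $(i+1,i+3)$ and $(i+2,i+3)$.

(ii) ``Only if'' is Lemma \ref{lem:cap}. Conversely, $A$ together with the first $d+2$ levels of $\Pi$ is obtained from $\widehat A$ as in (i), and likewise for $B$. Now apply Lemma \ref{lem:glue}.
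\end{proof}

For even $d$, every $d$-sphere has an even number of facets. In that case, limits in $N$ are taken along even numbers.

\begin{corollary}\label{cor:limit}
For every $\kappa$, we have $Z_Nz_c^N=e^{o(N)}$.
\end{corollary}

\begin{proof}
Take $M$ rooted members of $\cC$ with $N_0$ facets, and replace their roots by $\Pi_{d+1}$. Attach the resulting balls, each along one ridge, to a fixed tree of $M$ simplices, and cone off the boundary. By Lemma \ref{lem:glue} we get a member of $\cC$. It has $M(N_0+C_1)+C_2$ facets, for constants $C_1,C_2$. Rooted in the tree, it determines the $M$ spheres.

Before coning, we may attach a further simplex along one ridge, which adds $d$ to the final count. We may follow it by a simplex attached along two ridges, which adds $d-2$ more. In this way every large $N$ of the right parity is reached, with $M=N/(N_0+C_1)-O(1)$. So $\liminf Z_N^{1/N}\ge(c_\kappa Z_{N_0})^{1/(N_0+C_1)}$, where $c_\kappa>0$ is independent of $N_0$. Letting $N_0\to\infty$, we see that $Z_N^{1/N}$ converges.
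\end{proof}

The last lemma of this section is an instance of the crossing-sequence argument from automata theory.

\begin{lemma}\label{lem:finite}
Fix a PL $(d-1)$-sphere $\Sigma$. The $d$-balls with boundary $\Sigma$ fall into finitely many classes, with the following property. If $B,B'$ are in the same class and $A$ is a ball with $A\cap B=A\cap B'=\partial A=\Sigma$, then $A\cup B$ is $t$-LC if and only if $A\cup B'$ is.
\end{lemma}

\begin{proof}
Consider triples $(\rho,\rho',\varphi)$, where $\rho,\rho'$ are facets of $\Sigma$ and $\varphi\subseteq\rho\cap\rho'$ may be empty. At a given stage of a construction of $A\cup B$, such a triple is a \emph{$B$-connection} if the facets of $B$ at $\rho$ and $\rho'$ are joined by glued interior ridges of $B$ containing $\varphi$. Define $A$-connections similarly. The \emph{state} consists of the two sets of connections and the set of glued facets of $\Sigma$. The \emph{record} of the construction is the sequence of its distinct states. States only grow, so there are finitely many possible records.

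Say that $B$ \emph{realizes} a record if its interior ridges can be glued according to the following rules. One starts from a spanning forest, each of whose components has a facet at $\Sigma$. The $B$-connections evolve as in the record. Each ridge is implied when it is glued, by a path that may also use the $A$-connections and glued facets of $\Sigma$ of the current state. Classify the balls by the set of records that they realize.

Suppose that $A\cup B$ has a construction whose record is realized by $B'$. Substitute the steps in $B'$ for those in $B$. The initial graph is again a spanning tree, as this can be read off the first state, using $\varphi=\emptyset$. The steps in $A$ and in $\Sigma$ remain valid, since they use $B$ only through its connections.
\end{proof}

\section{The crumpled phase}\label{sec:crumpled}

A \emph{tree} in a sphere $X$ is a subtree $T$ of its dual graph. We write $|T|$ for its number of facets, and $v(T)$ for the number of vertices of $X$ that lie in these facets. Our surgery saves about $v(T)/d$ vertices at a cost of $O(|T|)$ facets. So we begin by finding large trees for which the two quantities are comparable.

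\subsection{Trees that meet many vertices}

In this subsection $X$ is a $d$-sphere, or a link of dimension at least two in a $d$-sphere. Call a tree \emph{rich} if $|T|\le24\cdot3^d\,v(T)$, and let $m(X)$ be the maximum of $v(T)$ over the rich trees.

A \emph{gallery} is a walk $F_0,F_1,\dots$ in the dual graph. A vertex \emph{enters} at step $i$ if it lies in $F_i\setminus F_{i-1}$. The following argument goes back to Larman \cite{Larman}.

\begin{lemma}\label{lem:gallery}
In a sphere or link of dimension $k\ge1$, any two facets are joined by a gallery in which each vertex enters at most $3^{k-1}$ times.
\end{lemma}

\begin{proof}
This is clear for $k=1$. For $k>1$, take a shortest edge path $v_0,\dots,v_\ell$ from a vertex of the first facet $G_0$ to a vertex of the second facet $G_{\ell+1}$. For $1\le i\le\ell$, choose a facet $G_i$ containing $v_{i-1}v_i$. Join $G_i$ to $G_{i+1}$ in $\St(v_i)$, by induction applied to $\link(v_i)$. Since the path is shortest, no vertex lies in more than three of these links.
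\end{proof}

For $D\ge2$, put $\Theta=55d^2D^3$ and $J=\lfloor\log_2D\rfloor$, and define
\[
\varepsilon(D)=\Theta^{-J-1}=e^{-O(\log^2D)} .
\]

\begin{lemma}\label{lem:rich}
If $X$ has $N$ facets and $\sum_{\deg v>D}\deg v\le\varepsilon(D)N$, then $m(X)\ge3^{-d}\varepsilon(D)N$.
\end{lemma}

\begin{proof}
Let $r(v)$ be the diameter of the dual graph of $\St(v)$, so that $1\le r(v)\le\deg v$. For a set $I$ of vertices, write $r(I)=\sum_{v\in I}r(v)$. Every facet of $\St(v)$ is at distance at least $r(v)/2$ from another one. So, by Lemma \ref{lem:gallery},
\begin{equation}\label{eq:prize}
\begin{gathered}
\text{every facet of $\St(v)$ starts a gallery in $\St(v)$ with at most $r(v)$ steps}\\
\text{that meets at least $3^{-d}r(v)$ vertices.}
\end{gathered}
\end{equation}

\emph{Choosing a scale.} Let $V_\infty$ be the set of vertices of degree above $D$. For $0\le j\le J$, let $V_j$ consist of the other vertices with $2^j\le r(v)<2^{j+1}$. Let $h_j$ be the total degree of the vertices in all the $V_i$ with $i>j$, including $V_\infty$. Then $h_{-1}>N$ and $h_J\le N\Theta^{-J-1}$. Take the least $j\ge0$ with $h_j\le N\Theta^{-j-1}$, and set $\eta=N\Theta^{-j-1}$. Since $D|V_j|\ge h_{j-1}-h_j\ge(\Theta-1)\eta$, we have
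\begin{equation}\label{eq:scale}
h_j\le\eta,\qquad|V_j|\ge54d^2D^2\eta .
\end{equation}
Call a vertex \emph{big} if it is counted in $h_j$.

\emph{Growing the tree.} We maintain vertex sets $I\subseteq S$, and a strongly connected set $T$ of facets that covers $S$. The vertices of $I$ are at distance at least $3$ from one another in the graph of $X$. Start with one vertex of $V_j$ and one facet containing it. As long as some $x\in V_j$ is at distance $\ell\ge3$ from $S$, take a shortest path $v_0,\dots,v_\ell=x$ from $S$, and do the following.
\begin{compactitem}
\item Add the path to $S$.
\item For $i=0,\dots,\ell-1$, add to $T$ at most $r(v_i)$ facets of $\St(v_i)$, so as to reach $v_{i+1}$.
\item Split $v_3,\dots,v_\ell$ according to the index modulo $3$, and add to $I$ a part on which the sum of $r$ is largest.
\end{compactitem}
A vertex that is not big has $r\le2r(x)$. So in one round, the stars of such vertices contribute at most $7\sum_{i\ge3}r(v_i)$ facets, which is at most $21$ times the increase of $r(I)$. The stars of big vertices contribute at most $h_j$ facets over all rounds. Also, each round increases $r(I)$ by at least $(\ell-2)/3\ge\ell/9$.

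At the end, add to $T$ a gallery as in \eqref{eq:prize} for every $v\in I$. The stars of these vertices are pairwise disjoint. Hence
\[
|T|\le23\,r(I)+h_j,\qquad v(T)\ge3^{-d}r(I),\qquad|S|\le9\,r(I).
\]

\emph{Counting.} Every $x\in V_j$ is now within distance $2$ of $S$. A vertex $v$ has at most $d\deg v$ neighbors. Separating the paths that meet $V_\infty$ from those that do not, we get
\[
|V_j|\le3d^2D^2(|S|+h_j)\le27d^2D^2\,(r(I)+\eta).
\]
By \eqref{eq:scale}, $r(I)\ge\eta\ge h_j$. So any spanning tree of $T$ is rich, and $v(T)\ge3^{-d}\eta\ge3^{-d}\varepsilon(D)N$.
\end{proof}

\begin{corollary}\label{cor:rich}
If $X$ is a $d$-sphere with $N$ facets and $N$ is large, then $m(X)\ge\exp(c(\log N)^\alpha)$, where $\alpha=2^{2-d}$.
\end{corollary}

\begin{proof}
We prove the bound in dimension $k$, with exponent $2^{2-k}$, for $k=2,\dots,d$. For $k=2$ a spanning tree is rich, and it meets at least $N/2$ vertices. For $k>2$ take $D=\exp(c\sqrt{\log N})$, with $c$ so small that $\varepsilon(D)\ge N^{-1/2}$. If all degrees are at most $D$, apply Lemma \ref{lem:rich}. Otherwise some vertex link has more than $D$ facets. The cone over a rich tree of that link is rich in $X$, so we conclude by induction.
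\end{proof}

\subsection{From trees to pockets}

Let $O$ be the join of $d-3$ copies of $S^0$, and let $C_L$ be the cycle on $u_1,\dots,u_L$.

\begin{definition}
A \emph{pocket of length $L$} is a $t$-LC $d$-ball $P$, with an identification of $\partial P$ with $O*\{a,b\}*C_L$, such that no two antipodal vertices of $O$ are adjacent in $P$. Here $\{a,b\}$ is a copy of $S^0$. We write $i(P)$ for the number of interior vertices.
\end{definition}

\begin{proposition}\label{prop:pocket}
To each $X\in\cC$ and each tree $T$ in $X$, with $|T|=s$, one can assign a pocket $P$ of length at most $Cs$ such that
\[
N(X)\le N(P)\le N(X)+Cs,\qquad i(P)\le n(X)-v(T)/d .
\]
For given $s$, each pocket comes from at most $C^s$ isomorphism classes of pairs $(X,T)$.
\end{proposition}

\begin{proof}
We drill a hole along $T$, make it touch many vertices of $X$, and then bring its boundary into standard form. Call the vertices of $X$ \emph{old}. All other vertices will end up on the boundary.

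\smallskip
\emph{Step 0: truncation.} Let $K$ be a pure $k$-complex and $\Gamma$ an induced subcomplex. For a face $\varphi\notin\Gamma$, let $\varphi^-$ be the polytope of those points of $\varphi$ whose barycentric coordinates on $\Gamma$ sum to at most $\frac12$. It has the same dimension as $\varphi$. Triangulate all these polytopes by pulling their vertices in a common order, and call the result $K^-$. It is the complement of an open regular neighborhood of $\Gamma$. Pulling triangulations of polytopes are regular, hence shellable \cite{DRS}. So Lemma \ref{lem:blocks}, with $\varphi'$ any maximal simplex of $\varphi^-$, gives:
\begin{equation}\label{eq:trunc}
\text{if $K$ is LC and $\dim\Gamma\le k-3$, then $K^-$ is LC.}
\end{equation}

\emph{Step 1: drilling.} Stellarly subdivide each facet $\Delta$ of $T$, and then each ridge $\rho$ that is an edge of $T$. In the resulting complex $Y$, the new vertices $y_\Delta$ and $y_\rho$ induce a tree $\Gamma$. Form $Y^-$, pulling the old vertices first. A regular neighborhood of $\Gamma$ is a PL ball, so $Y^-$ is a ball. Its interior vertices are exactly the old ones.

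We apply Lemma \ref{lem:blocks} to $X$ and $Y^-$, with $\varphi'=\varphi$. The block of a facet outside $T$ is the facet itself. The block of $\Delta\in T$ is a connected manifold, obtained by truncating the cone from $y_\Delta$ over a stacked sphere. It is LC by \eqref{eq:trunc}, because $d\ge4$. Two adjacent blocks share either a ridge $\rho$ of $X$, or a collar of $\partial\rho$ in $\rho$. Hence $Y^-$ is $t$-LC.

\smallskip
\emph{Step 2: reaching the old vertices.} For each old vertex $x$ met by $T$, choose a facet $F_x$ of $Y$ that contains $x$ and some $y_\Delta$. It has at most $d$ old vertices. Averaging over the orders of the old vertices, we may assume that at least $v(T)/d$ of the vertices $x$ come first in $F_x$. For each such $x$, the cell $F_x^-$ contains a facet $x*R$ of $Y^-$ with $R\subset\partial Y^-$. These facets are distinct.

Stellarly subdivide $R$ and truncate at the new vertex. This leaves a collar $R^-$, which is $R$ minus a smaller concentric simplex $R^\circ$. By \eqref{eq:trunc}, $R^-$ is LC. Replace $x*R$ by $x*R^-$. The complex stays $t$-LC by Lemma \ref{lem:blocks}. The hole has grown by the simplex $x*R^\circ$, attached along a ridge, so it is still a PL ball. After doing this for all our $x$, we have a $t$-LC ball $B$ with at most $n(X)-v(T)/d$ interior vertices. It has $O(s)$ boundary ridges, and $O(s)$ facets that are not facets of $X$.

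\smallskip
\emph{Step 3: straightening the boundary.} Suppose that $\partial B=O'*\Sigma$, where $\Sigma$ is a PL $k$-sphere with $k\ge2$, and $O'$ is a join of $d-1-k$ copies of $S^0$. Initially $k=d-1$. If $D\subset\Sigma$ is a PL $k$-ball, then gluing the cone $y*O'*D$ to $B$ replaces $D$ by $y*\partial D$ in $\Sigma$. We call this \emph{starring} $D$. It preserves the $t$-LC property by Lemma \ref{lem:glue}. If $D$ has no interior vertex, it creates no interior vertex of $B$.

Glue copies of the facets of $\Sigma$ along a spanning tree of the dual graph. This gives a tree of $k$-simplices $U$, and a simplicial map $f\colon U\to\Sigma$ that is bijective on facets. Build $U$ one facet at a time, and list its vertices $w_1,w_2,\dots$ in order of appearance. Call $w_j$ \emph{repeated} if $f(w_j)=f(w_i)$ for some $i<j$.

Let $w_j$ be the last repeated vertex. Its earlier neighbors lie in the facet that introduced $w_j$, and its later neighbors are not repeated. So $f$ embeds $\St(w_j,U)$, which is a ball without interior vertices. Star its image with a new vertex $y$, and redefine $f(w_j)=y$. The new map is simplicial and injective on facets, is onto the vertices of the new $\Sigma$, and has one repeated vertex less. Continue until $f$ is an embedding. The sizes of the stars of $U$ add up to $(k+1)N(U)$, so this costs $O(N(U))$ facets.

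Now $f(U)$ is a ball whose boundary contains every vertex of $\Sigma$. Star it, and star the complementary ball. This turns $\Sigma$ into $S^0*\partial f(U)$, and the two new vertices are not adjacent. We have thus lowered $k$ by one, at a cost of $O(s)$ facets. When $k=1$, we have the pocket $P$.

\smallskip
\emph{Step 4: decoding.} The facets of $P$ that are not facets of $X$ form a connected set of $O(s)$ nodes in the dual graph. This set contains every facet with a ridge in $\partial P$. The dual graph has maximum degree $d+1$, so given $P$ there are at most $C^s$ candidates for the set. For each of its facets, record whether it was added in Step 3 and which of its vertices are old. Record also which of its ridges lie inside a facet of $X$, and which lie in an edge of $T$. These $O(s)$ bits determine the blocks, and hence $X$ and $T$.
\end{proof}

\subsection{Sewing the pockets together}

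Let
\[
W_L(z)=\sum_Pe^{\kappa\,i(P)}z^{N(P)},
\]
where $P$ ranges over the pockets of length $L$. The boundary vertices carry no weight here. The point of the next proposition is that the resulting bound contains $e^{|\kappa|}$, rather than $e^{|\kappa|L}$.

\begin{proposition}\label{prop:sew}
If $\kappa\le0$, then $W_L(z_c)\le C^Le^{|\kappa|}$, with $C$ independent of $\kappa$.
\end{proposition}

\begin{proof}
Fix $L$ and an integer $K$, and let $q\to\infty$. Constants in the symbols $O(\cdot)$ may depend on $K$ and $L$, but $C$ does not.

\smallskip
\emph{The lattice.} Define bases $(v_k,e_k)$ of $\mathbb Z^2$ by
\[
v_1=(1,0),\quad e_1=(0,1),\qquad v_{k+1}=e_k+2v_k,\quad e_{k+1}=v_k .
\]
Let $\Lambda_k$ be the triangulation of the plane with vertex set $\mathbb Z^2$ and edge vectors $v_k$, $e_k$, $e_k+v_k$. The lattice lines parallel to $v_k$ cut the plane into strips, and $\Lambda_{k+1}$ retriangulates these strips using the vectors $e_k+2v_k$ and $e_k+3v_k$. These two vectors are primitive and longer than all earlier edge vectors, so they are parallel to none of them.

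We build a growing $t$-LC ball $H$, whose boundary is always $O*\Sigma$ for a $2$-sphere $\Sigma$. Start with the shellable ball $O*o*D_0$, where $o$ is a vertex and $D_0$ is the part of $\Lambda_1$ in the square $[0,q]^2$. There are $K$ rounds. At the start of round $k$, the sphere $\Sigma$ contains all the triangles of $\Lambda_k$ in a concentric square of side $q-O(1)$.

\smallskip
\emph{Round $k$.} In each strip, take a maximal lattice parallelogram $D=p+[0,m]v_k+[0,1]e_k$ inside the current square. Skip the strip if there is none with $m\ge3$. Otherwise do the following.
\begin{compactenum}[(1)]
\item Glue the cone $a*O*D$ to $H$, where $a$ is a new vertex. Now $\Sigma$ contains $a*\partial D$.
\item Choose as many disjoint paths with $L$ vertices as possible on the side $p+[0,m]v_k$. For each such path $\ell$, identify $\ell$ with $u_1,\dots,u_L$, and glue an arbitrary pocket of length $L$ to $H$ along $O*a*\ell$.
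\item Let $D_1\subset\Sigma$ be the disk that now stands in place of $D$. Glue the cone $a'*O*D_1$ to $H$, where $a'$ is a new vertex.
\item Triangulate the parallelogram $D$ anew: use $\Lambda_{k+1}$ on $p+[0,m-2]v_k+[0,1]v_{k+1}$, and cone off each of the two remaining polygons from a new vertex. Call this disk $D'$. Glue the shellable ball $O*a'*D'$ to $H$ along $O*a'*\partial D$.
\end{compactenum}
The net effect on $\Sigma$ is to replace $D$ by $D'$, so the next round can start.

We check that in (2) and (4) the two balls meet only where stated. An edge of $H$ between lattice points either comes from $D_0$ or from an earlier step (4), or lies in an earlier pocket. In the last case, it joins two points on the path of that pocket. Two consequences follow. First, the interior edges of $D'$ are not in $H$ before step (4). Second, no two non-consecutive vertices of $\ell$ are adjacent in $H$ before the pocket is attached. Indeed, their difference is not primitive, the paths of earlier rounds have other directions, and the paths of the same round are disjoint from $\ell$. Antipodal vertices of $O$ are never adjacent either. Since $O*a*\ell$ is flag, it is therefore an induced subcomplex of $H$. So Lemma \ref{lem:glue} applies at every step. After round $K$ we cone off $\partial H$, and obtain a member of $\cC$.

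\smallskip
\emph{Counting.} In each round, the paths cover all but $O(q)$ of the lattice points. So the number of pockets is $M=(1+o(1))Kq^2/L$. At most $CKq^2+O(q)\le CLM$ facets lie outside the pockets. The vertices that are not interior to a pocket are the $(q+1)^2$ lattice points, one vertex $b$ for each pocket, and $O(q)$ others. Their number is $(1+L/K+o(1))M$.

The facets outside the pockets form a fixed strongly connected complex, which contains the boundary of every pocket. Root the sphere at one of these facets. Then different $M$-tuples of pockets give different rooted spheres. Hence, for $z<z_c$ and $\zeta=\min(z,1)$,
\[
W_L(z)^M\ \zeta^{CLM}\ e^{\kappa(1+L/K+o(1))M}\ \le\ Z(z)\ <\ \infty .
\]
Take $M$-th roots, and let $q\to\infty$, then $K\to\infty$, then $z\uparrow z_c$. We get $W_L(z_c)\le\min(z_c,1)^{-CL}e^{|\kappa|}$. Finally, $z_c(\kappa)\ge z_c(0)>0$ for $\kappa\le0$, by \eqref{EB}.
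\end{proof}

\subsection{Proof of the Main Theorem}

Let $\mathbb P_N$ be the distribution that gives probability $e^{\kappa n(X)}/Z_N$ to each rooted $X\in\cC$ with $N$ facets.

\begin{theorem}\label{thm:crumpled}
Assume \eqref{EB}. There are $\kappa_0,c>0$ such that for every $\kappa\le-\kappa_0$:
\begin{compactenum}[\rm (i)]
\item $Z_Nz_c^N\le\exp(-\exp(c(\log N)^\alpha))$ for large $N$, where $\alpha=2^{2-d}$;
\item for every $D\ge2$, the probability $\mathbb P_N\big(\sum_{\deg v>D}\deg v\le\varepsilon(D)N\big)$ is exponentially small in~$N$.
\end{compactenum}
\end{theorem}

\begin{proof}
Fix $N$ and $s$. Consider the pairs $(X,T)$, where $X\in\cC$ is rooted with $N$ facets and $T$ is a tree with $s$ facets. By Proposition \ref{prop:pocket}, and since $z_c\ge z_c(0)$, the pocket $P$ of such a pair satisfies
\[
e^{\kappa\,i(P)}z_c^{N(P)}\ \ge\ C^{-s}\,e^{\kappa n(X)+|\kappa|v(T)/d}\,z_c^N .
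\]
Each pocket arises at most $(d+1)!\,N\,C^s$ times. Summing Proposition \ref{prop:sew} over $L\le Cs$, we obtain
\begin{equation}\label{eq:key}
\sum_{(X,T)}e^{\kappa n(X)}z_c^N\,e^{|\kappa|v(T)/d}\ \le\ N\,e^{|\kappa|}\,C_0^{\,s},
\end{equation}
with $C_0$ independent of $\kappa$. Choose $\kappa_0$ so that $\kappa_0/d-1\ge24\cdot3^d\log(2C_0)$. Then for $\kappa\le-\kappa_0$, every rich tree with $s$ facets satisfies $e^{|\kappa|v(T)/d}\ge(2C_0)^se^{v(T)}$. Keep in \eqref{eq:key} only one optimal rich tree for each $X$, divide by $(2C_0)^s$, and sum over $s$:
\begin{equation}\label{eq:moment}
\sum_Xe^{\kappa n(X)}z_c^N\,e^{m(X)}\ \le\ Ne^{|\kappa|}.
\end{equation}
Part (i) follows from Corollary \ref{cor:rich}; the factor $Ne^{|\kappa|}$ is absorbed by decreasing $c$. By \eqref{eq:moment} and Lemma \ref{lem:rich}, the probability in (ii) is at most
\[
Ne^{|\kappa|}\exp\big(-3^{-d}\varepsilon(D)N\big)\big/\big(Z_Nz_c^N\big).
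\]
The denominator is $e^{o(N)}$ by Corollary \ref{cor:limit}.
\end{proof}

\section{The branched phase}\label{sec:branched}

A \emph{missing facet} of a $d$-sphere is a set of $d+1$ vertices that is not a face, although all its proper subsets are. A sphere is \emph{prime} if it has none. Cutting along the missing facets writes every sphere uniquely as a connected sum of primes. Thus every nontrivial branch arises in a unique way from a rooted prime $Q$, by deleting the root and substituting branches for the other facets. (We fix an order on the vertices of each rooted prime.)

Let $Q^+$ be the result of stellarly subdividing every facet of $Q$. Call a sphere $Q$ \emph{admissible} if $Q^+\in\cC$. By \eqref{EB}, the admissible spheres are exponentially many. By Lemma \ref{lem:cap}, if a nontrivial branch is live, then its prime $Q$ is admissible and the substituted branches are live.

\subsection{Prime spheres with few facets}

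We use the Lower Bound Theorem \cite{Kalai,Tay}. It says that a closed connected homology $k$-manifold with $n$ vertices, $k\ge3$, has at least $(k+1)n-\binom{k+2}2$ edges and at least $kn-(k+2)(k-1)$ facets. Equality in either bound holds only for stacked spheres, that is, for boundaries of trees of $(k+1)$-simplices. The \emph{excess} $g$ is the number of facets minus its lower bound.

A \emph{chain} in a $d$-sphere is a subcomplex $\partial\beta*\pi$, where $\beta$ is a set of $d$ vertices and $\pi$ is a path with at least one inner vertex. Changing the length of $\pi$ changes neither the topology nor the excess. The spheres $\partial\beta*C_L$, which appear in the classification of Nevo and Novinsky \cite{NN}, show that primes of small excess can be large. The next lemma says that chains are the only reason for this.

\begin{lemma}\label{lem:chains}
Let $Q$ be a prime $d$-sphere of excess $g\ge1$, not of the form $\partial\beta*C_L$. Then $Q$ contains at most $Cg$ chains, with no facet in common, such that all but $Cg$ vertices of $Q$ are inner vertices of their paths.
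\end{lemma}

\begin{proof}
Let $Q$ have $n$ vertices and $(d+1)n-\binom{d+2}2+g_2$ edges, and let $g_v$ be the excess of $\link(v)$. Double counting gives
\[
\sum_vg_v=(d+1)g-2(d-1)g_2 .
\]
The numbers $g_2$ and $g_v$ are nonnegative. So $g_2\le g$, and all but $(d+1)g$ vertices have $g_v=0$. Call these vertices \emph{good}. Since $d\ge4$, the link of a good vertex $v$ bounds a tree $U_v$ of $k_v$ simplices of dimension $d$, and $v$ has $d+k_v$ neighbors. As $Q$ is prime and is not the boundary of a simplex, $k_v\ge2$.

We claim that a good neighbor $u$ of a good vertex $v$ lies in only one facet of $U_v$. The sphere $\link(uv)$ bounds both $\link(u,U_v)$ and $\link(v,U_u)$. These are trees of simplices, and the interior ridges of each are exactly the missing facets of $\link(uv)$. Suppose that $\sigma$ is such a ridge. It has codimension two in $U_v$ and in $U_u$, so it lies in $\link(v)$ and in $\link(u)$. But then $\sigma\cup\{u,v\}$ is a missing facet of $Q$. This proves the claim.

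Each facet of $U_v$ has at most one vertex that lies in no other facet. So the number $a_v$ of good neighbors of $v$ is at most $k_v$. The edges with a good endpoint number $\sum(d+k_v-a_v/2)$, summed over the good vertices. Therefore
\[
\sum_{v\text{ good}}\Big(k_v-\frac{a_v}2-1\Big)\ \le\ (d+1)^2g+g .
\]
Call a good vertex a \emph{bead} if $k_v=a_v=2$. Beads contribute zero to the sum, and every other good vertex contributes at least $k_v/6$. So at most $Cg$ vertices are not beads, and at most $Cg$ edges join a bead to a good vertex that is not a bead.

The link of a bead is $\{u,u'\}*\partial\beta$, where $u,u'$ are its two good neighbors. Adjacent beads have the same $\beta$. Thus each connected component of the graph of beads, together with its good neighbors, forms a path or a cycle $\pi$ with $\partial\beta*\pi\subseteq Q$. A cycle would give $Q=\partial\beta*C_L$. The paths give the required chains.
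\end{proof}

Give a branch $B$ the weight $e^{\kappa\,i(B)}z^{N(B)-1}$, where $i(B)$ counts the interior vertices. This weight is multiplicative under substitution. Put $x=e^\kappa z^d$. A rooted prime with excess $g$ and $d+1+\nu$ vertices has $d\nu+g+2$ facets, and deleting its root gives a branch of weight $x^\nu z^g$. Define
\[
\mathcal P(z,y)=\sum_Qx^\nu z^g\,y^{d\nu+g+1},
\]
where $Q$ ranges over the rooted admissible primes with $g\ge1$. The only prime left out is the boundary of the $(d+1)$-simplex, which would contribute $xy^{d+1}$.

\begin{corollary}\label{cor:primes}
There are $z_0,C>0$, independent of $\kappa$, such that $\mathcal P(z,y)\le Cz$ whenever $z\le z_0$, $y\le3$ and $xy^d\le\frac12$.
\end{corollary}

\begin{proof}
The spheres $\partial\beta*C_L$ have excess $d-2$, and they contribute $O(z)$. Let $Q$ be any other admissible prime of excess $g\ge1$. The subdivided chains $(\partial\beta*\pi)^+$ are balls with the same boundary. By Lemma \ref{lem:finite}, each of them is in the same class as one of bounded length. So we may shorten the chains of Lemma \ref{lem:chains} to bounded length, one at a time, keeping the sphere admissible. The shortened sphere has at most $Cg$ vertices and excess $g$, hence at most $Cg$ facets. So there are at most $C^g$ choices for it, with its chains marked.

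The rooted prime $Q$ is determined by this choice, by at most $Cg$ chain lengths, and by one of $O(\nu+g)$ roots. Summing $(xy^d)^\nu\le2^{-\nu}$ over the lengths and the roots gives a further factor of at most $C^g$. So these primes contribute at most $3\sum_{g\ge1}(Cz)^g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:II}}

Let $G(z)$ be the total weight of the live branches. Deleting the root of a member of $\cC$ gives a live branch, and $B\mapsto\widehat B$, rooted in the cone, is an injection in the opposite direction. Hence, coefficient by coefficient,
\begin{equation}\label{eq:ZG}
e^{\kappa(d+2)}z^{d+2}\,G(z)\ \le\ Z(z)\ \le\ e^{\kappa(d+1)}z^2\,G(z).
\end{equation}
In particular $G$ has radius of convergence $z_c$. The prime decomposition gives
\begin{equation}\label{eq:upper}
G\ \le\ 1+xG^{d+1}+\mathcal P(z,G).
\end{equation}
This is only an inequality, so the following bound needs an argument.

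\begin{lemma}\label{lem:apriori}
If $\kappa$ is large, then for all $z\le z_c$ we have $z\le e^{-\kappa/d}$, $G\le2$ and $xG^d\le\frac14$.
\end{lemma}

\begin{proof}
Let $j=2d+4$. Define \emph{free} branches recursively. The trivial branch is free. For every live $B$, the branch $\Pi\cup B$ is free, with any order on its boundary. A branch is also free if it is a stellarly subdivided simplex with free branches substituted for its $d+1$ facets. Free branches are live: starting from a stacked sphere, substitute the branches $\Pi\cup B$ one at a time, using Lemmas \ref{lem:cap} and \ref{lem:pad}.

Write $G=U+V$, where $U$ counts the free branches. Then
\begin{equation}\label{eq:U}
U=1+xU^{d+1}+R,
\end{equation}
where $R$ counts the free branches that arise only from the second rule. Let $0<z<z_c$. Differentiating \eqref{eq:U} shows that $(d+1)xU^d<1$. In particular $x<\frac1{d+1}\le\frac15$, and so $z\le e^{-\kappa/d}$. We also have
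\[
x^jV/j\ \le\ R\ \le\ (d+1)!\,x^jG\ \le\ G/5 .
\]
For the first inequality, take a live branch that is not free, and add the $j$ levels of $\Pi$ one at a time. Each level multiplies the weight by $x$. The first free branch obtained is counted by $R$, and this map is at most $j$-to-one.

Fix a small $\delta>0$, depending only on $d$, and suppose that $V(z)\le\delta$. Then $G\le(1+\delta)U$, so $xG^d\le\frac14$. By \eqref{eq:U}, $U\le1+U/5+G/5$, so $G\le2$. Subtract \eqref{eq:U} from \eqref{eq:upper} and use Corollary \ref{cor:primes}:
\[
V\ \le\ Cz+\big((d+1)xG^d-x^j/j\big)V .
\]
Put $x_1=2^{-d-1}/(d+1)$. If $x\le x_1$, the coefficient of $V$ on the right is at most $\frac12$. Otherwise it is at most $(1+\delta)^d-x_1^j/j$. For small $\delta$, both values are below $1$. So $V\le Ce^{-\kappa/d}$, which is less than $\delta$ when $\kappa$ is large.

Since $V$ is continuous and $V(0)=0$, it follows that $V<\delta$ on all of $[0,z_c)$. The bounds above therefore hold on this interval, and they extend to $z_c$ by monotone convergence.
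\end{proof}

\begin{theorem}\label{thm:branched}
Assume \eqref{EB}. For every sufficiently large $\kappa$, we have $Z(z_c)<\infty$, and there is $c_\kappa>0$ such that $Z(z_c)-Z(z)\ge c_\kappa\sqrt{z_c-z}$ for all $z<z_c$ close to $z_c$.
\end{theorem}

\begin{proof}
In this proof, constants may depend on $\kappa$. Finiteness follows from Lemma \ref{lem:apriori} and \eqref{eq:ZG}. The rest is an argument on positive systems of equations, in the spirit of \cite[Section VII.6]{FS}.

Call two nontrivial branches $B,B'$ equivalent if, for every branch $A$, we have $A\cup B\in\cC$ exactly when $A\cup B'\in\cC$. Put the trivial branch in a class of its own. By Lemma \ref{lem:finite} there are finitely many classes. Liveness depends only on the class. Moreover, the class of a nontrivial branch is determined by its rooted prime and by the classes of the substituted branches.

Let $G_1,\dots,G_r$ be the total weights of the nontrivial live classes, so that $G=1+\sum G_a$. The vector $\mathbf G=(G_a)$ satisfies an exact system
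\[
\mathbf G(z)=\Phi(z,\mathbf G(z)).
\]
Each $\Phi_a(z,\mathbf y)$ is a nonzero power series, divisible by $z$, with nonnegative coefficients. It is dominated by $xy^{d+1}+\mathcal P(z,y)$, where $y=1+\sum y_b$. By Corollary \ref{cor:primes} and Lemma \ref{lem:apriori}, $\Phi$ is analytic in a neighborhood of $(z_c,\mathbf G(z_c))$.

Let $M(z)$ be the nonnegative matrix $\partial_{\mathbf y}\Phi(z,\mathbf G(z))$, and let $\lambda(z)$ be its spectral radius. If $\lambda(z_c)<1$, the implicit function theorem would continue $G$ analytically through $z_c$, against Pringsheim's theorem. So $\lambda(z_c)\ge1$.

For $z<z_c$ we have $\mathbf G'=\partial_z\Phi+M\mathbf G'$, and near $z_c$ all entries of $\partial_z\Phi$ are at least $c$. Multiplying by a nonnegative left eigenvector for $\lambda(z)$, we get
\[
(1-\lambda(z))\,G'(z)\ \ge\ c .
\]
Put $\omega(z)=G(z_c)-G(z)+z_c-z$. Since $\Phi$ is analytic, $M(z)\ge(1-C\omega)M(z_c)$ entrywise, and so $1-\lambda(z)\le C\omega$. Hence $-\omega\omega'\ge c$. Integrating from $z$ to $z_c$ gives $\omega^2\ge2c(z_c-z)$. Thus $G(z_c)-G(z)\ge c\sqrt{z_c-z}$ near $z_c$, and \eqref{eq:ZG} transfers the bound to $Z$.
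\end{proof}

\begin{remark}
Section \ref{sec:crumpled} uses $d\ge4$ only to verify local constructibility in Proposition \ref{prop:pocket}. For $t=d$ there is nothing to verify. So Theorem \ref{thm:crumpled} also holds for the class of all $3$-spheres, under \eqref{EB}.
\end{remark}

\begin{remark}
Theorems \ref{thm:crumpled} and \ref{thm:branched} separate the two phases by their critical behavior in $z$. They do not show that there is only one transition point, nor that $z_c(\kappa)$ fails to be analytic in $\kappa$. Also, the simulations in \cite{CTKR} suggest more than Theorem \ref{thm:crumpled}(ii) gives. We conjecture that for very negative $\kappa$, a positive fraction of the facets contains a vertex whose degree tends to infinity with $N$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AM} M.~E.~Agishtein and A.~A.~Migdal, \emph{Simulations of four-dimensional simplicial quantum gravity as dynamical triangulation}, Mod. Phys. Lett. A 7 (1992).

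\bibitem{ACGM} J.~Ambj{\o}rn, M.~Carfora, D.~Gabrielli and A.~Marzuoli, \emph{Crumpled triangulations and critical points in 4D simplicial quantum gravity}, Nucl. Phys. B 542 (1999).

\bibitem{ADJ} J.~Ambj{\o}rn, B.~Durhuus and T.~Jonsson, \emph{Quantum Geometry}, Cambridge University Press, 1997.

\bibitem{AJ92} J.~Ambj{\o}rn and J.~Jurkiewicz, \emph{Four-dimensional simplicial quantum gravity}, Phys. Lett. B 278 (1992).

\bibitem{AJ95} J.~Ambj{\o}rn and J.~Jurkiewicz, \emph{Scaling in four-dimensional quantum gravity}, Nucl. Phys. B 451 (1995).

\bibitem{BP} B.~Benedetti and M.~Pavelka, \emph{2-LC triangulated manifolds are exponentially many}, Ann. Inst. Henri Poincar\'e D (2024); arXiv:2106.12136.

\bibitem{BZ} B.~Benedetti and G.~M.~Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. 206 (2011).

\bibitem{BBPT} P.~Bia{\l}as, Z.~Burda, B.~Petersson and J.~Tabaczek, \emph{Appearance of mother universe and singular vertices in random geometries}, Nucl. Phys. B 495 (1997).

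\bibitem{BL} T.~Budd and L.~Lionni, \emph{A family of triangulated 3-spheres constructed from trees}, arXiv:2203.16105.

\bibitem{CTKR} S.~Catterall, G.~Thorleifsson, J.~Kogut and R.~Renken, \emph{Singular vertices and the triangulation space of the $D$-sphere}, Nucl. Phys. B 468 (1996).

\bibitem{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{DFJ} B.~Durhuus, J.~Fr\"ohlich and T.~Jonsson, \emph{Critical behaviour in a model of planar random surfaces}, Nucl. Phys. B 240 (1984).

\bibitem{DJ} B.~Durhuus and T.~Jonsson, \emph{Remarks on the entropy of 3-manifolds}, Nucl. Phys. B 445 (1995).

\bibitem{DP} B.~Durhuus and M.~Pavelka, \emph{Counting triangulated 3-spheres, nuclei, and polyhedra}, arXiv:2611.16518.

\bibitem{Edwards} R.~D.~Edwards, \emph{The topology of manifolds and cell-like maps}, Proc. ICM Helsinki 1978.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

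\bibitem{Gromov} M.~Gromov, \emph{Spaces and questions}, Geom. Funct. Anal., Special Volume (2000).

\bibitem{GR} R.~Gurau and J.~P.~Ryan, \emph{Melons are branched polymers}, Ann. Henri Poincar\'e 15 (2014).

\bibitem{Kalai} G.~Kalai, \emph{Rigidity and the lower bound theorem I}, Invent. Math. 88 (1987).

\bibitem{Larman} D.~G.~Larman, \emph{Paths on polytopes}, Proc. London Math. Soc. 20 (1970).

\bibitem{NN} E.~Nevo and E.~Novinsky, \emph{A characterization of simplicial polytopes with $g_2=1$}, J. Combin. Theory Ser. A 118 (2011).

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Tay} T.-S.~Tay, \emph{Lower-bound theorems for pseudomanifolds}, Discrete Comput. Geom. 13 (1995).

\end{thebibliography}

\end{document}
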